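# A short proof that combable groups have cohomology of polynomial growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meyer and Ogle proved that the cohomology of a group with a combing of polynomial growth can be computed with cochains of polynomial growth. Meyer also proved the subexponential and exponential versions. We give a one-page proof of all three statements using only ordinary group cohomology. The functions of the given growth on $G, G^2, G^3,\dots$ form a resolution of $\mathbb R$, and a single formula shows that they are acyclic as abstract $G$-modules.

## 1. The theorem

Let $G$ be a finitely generated group with word length $|g|$ and metric $d(g,h)=|g^{-1}h|$. For a tuple $x=(x_0,\dots,x_n)$ put
$$|x|=\max_i|x_i|,\qquad \operatorname{diam}x=\max_{i,j}d(x_i,x_j),\qquad \partial x=\sum_{i=0}^n(-1)^i(x_0,\dots,\widehat{x_i},\dots,x_n).$$
Group elements and maps act on tuples entry by entry. Functions of tuples are extended linearly to linear combinations of tuples. A tuple is *degenerate* if two adjacent entries are equal.

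**Growth.** Let $\mathcal B$ be one of the following classes of nondecreasing functions $\beta\colon[0,\infty)\to[1,\infty)$:

- *polynomial:* $\beta(r)=O((1+r)^k)$ for some $k$;
- *subexponential:* $\beta(r)=O(a^r)$ for every $a>1$;
- *exponential:* $\beta(r)=O(a^r)$ for some $a>1$.

Each class contains the constants $\ge1$ and is closed under sums, products and substitutions $r\mapsto Ar+A$ with $A\geq1$. A real function $\phi$ on a set of tuples is *tempered* if $|\phi(x)|\le\beta(|x|)$ for some $\beta\in\mathcal B$.

**Cohomology.** Let $F^q$ be the $G$-module of all functions $G^{q+1}\to\mathbb R$, with $(g\phi)(y)=\phi(g^{-1}y)$. Let $T^q\subset F^q$ be the submodule of tempered functions. With the differential $\delta\phi=\phi\circ\partial$, put
$$H^n(G)=H^n\big((F^\bullet)^G\big),\qquad H^n_{\mathcal B}(G)=H^n\big((T^\bullet)^G\big).$$
The inclusion induces the *comparison map* $H^n_{\mathcal B}(G)\to H^n(G)$.

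These definitions agree with the inhomogeneous ones in [Me]. Indeed, the substitutions $g_i=y_{i-1}^{-1}y_i$ and $y=(1,g_1,g_1g_2,\dots)$ increase lengths by at most a constant factor in each degree.

**Combings.** As in [Me], a *combing* is a sequence of maps $f_t\colon G\to G$, $t=0,1,2,\dots$, such that $f_0$ is constant, each $g$ satisfies $f_tg=g$ for all large $t$, and for some $K$
$$d(f_sg,f_th)\le K\big(d(g,h)+1\big)\qquad\text{whenever }|s-t|\le1. \tag{1}$$
Condition (1) combines Meyer's conditions "uniformly quasi-Lipschitz" and "uniformly close". The set $\{f_t(1):t\ge 0\}$ is finite, so after enlarging $K$ we also have
$$|f_tg|\le K(|g|+1). \tag{2}$$
Let $J(g)$ be the number of $t$ with $f_tg\ne f_{t+1}g$. The combing is *tempered* if $J(g)\le\gamma(|g|)$ for some $\gamma\in\mathcal B$. No bound is assumed on the time at which the path $f_tg$ stops.

> **Theorem 1** (Meyer, Ogle). If $G$ has a tempered combing, then the comparison map $H^n_{\mathcal B}(G)\to H^n(G)$ is an isomorphism for every $n\ge0$.

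### Previous proofs

The question comes from the work of Connes and Moscovici on the Novikov conjecture [CM]. Theorem 1, for all three growth classes, is [Me, Corollary 8]. Meyer first uses the combing to contract a weighted $\ell^1$-completion of the bar complex. He identifies tempered cohomology with Ext over a bornological convolution algebra. He then shows that the completed complex is a free resolution over that algebra and compares resolutions in the bornological category.

Ogle proved the polynomial case independently, with coefficients [Og, Theorem C]. He uses higher Dehn functions and a comparison theorem for resolutions by seminormed modules. Ji and Ramsey [JR] developed the route through Dehn functions. Ji, Ogle and Ramsey [JOR] extended it to general bounding classes and asynchronous combings. Bader and Sauer [BS, §6] deduce the isomorphism in a range of degrees from polynomial filling functions, and López Neumann and Paucar [LP] give a quantitative treatment.

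These approaches compare resolutions while keeping control of growth, either in a special category of modules or by estimating chain maps degree by degree.

### What is new

The contribution of this note is the proof. We derive Theorem 1 from the following statement about *ordinary* group cohomology. Recall that a $G$-module $A$ is *acyclic* if $H^p(G;A)=0$ for all $p\ge1$.

> **Proposition 2.** If $G$ has a tempered combing, then $T^q$ is acyclic for every $q\ge0$.

The growth condition now sits inside the coefficient module, so the comparison of resolutions needs no estimates at all. The proof uses no completions, convolution algebras, bornologies or relative homological algebra. It also needs no classifying space of finite type, no filling functions and no inductive construction of controlled chain maps. What remains is to bound one explicit finite sum.

That sum is the classical prism operator added up along the combing, a device I take from [Me]. For $q=0$, Proposition 2 is essentially dual to Meyer's contraction. The new observation is that the same sum works for every $q$, and that this makes the rest of the machinery unnecessary. To my knowledge the theorem has not been proved this way before.

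The general pattern has precedents. The bounded analogue of $H^*(G;T^0)$ is Gersten's $\ell^\infty$-cohomology (see [FS, §3]). Related comparisons by double complexes appear in [Og, Theorem 1.1.10] and, for contractible topological groups, in [Fu].

Section 2 is the complete proof. Section 3 is not needed for Theorem 1. It recovers Meyer's two intermediate theorems on completed complexes, so that these are not lost by the new route.

## 2. The proof

We use two textbook facts about the cohomology of a group with coefficients in an arbitrary module [Br, I.5, III.1, III.6].

- A short exact sequence of modules gives a natural long exact sequence in cohomology.
- Every class is represented by a homogeneous cocycle that is *normalized*, that is, zero on degenerate tuples.

A homogeneous $p$-cochain with values in $F^q$ is a function $c(x;y)$ of $x\in G^{p+1}$ and $y\in G^{q+1}$ that is *invariant*: $c(gx;gy)=c(x;y)$. It has values in $T^q$ if it is tempered in $y$ **for each fixed $x$**. No uniformity in $x$ is required. It is a cocycle if $c(\partial z;y)=0$ for all $z\in G^{p+2}$ and all $y$. A *primitive* of $c$ is a $(p-1)$-cochain $b$ with $b(\partial x;y)=c(x;y)$.

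### Proof of Proposition 2

Let $p\ge1$, and let $c$ be a normalized $p$-cocycle with values in $T^q$.

**Step 1: $c$ is tempered in both variables on tuples of bounded diameter.** For every $R$ there is $\beta\in\mathcal B$ with
$$|c(z;y)|\le\beta(|z|+|y|)\qquad\text{whenever }\operatorname{diam}z\le R. \tag{3}$$
Indeed, $c(z;y)=c(z_0^{-1}z;z_0^{-1}y)$, the tuple $z_0^{-1}z$ takes only finitely many values, and $|z_0^{-1}y|\le|z|+|y|$.

**Step 2: a primitive.** For $x=(x_0,\dots,x_n)$ consider the prism
$$\Pi_tx=\sum_{j=0}^n(-1)^j\,(f_tx_0,\dots,f_tx_j,\;f_{t+1}x_j,\dots,f_{t+1}x_n).$$
It satisfies the usual identity
$$\partial\Pi_tx+\Pi_t\partial x=f_{t+1}x-f_tx. \tag{4}$$
To see this, expand $\partial\Pi_tx$. The faces of the $j$th term that omit $f_tx_j$ or $f_{t+1}x_j$ telescope over $j$ to the right-hand side. The other faces add up to $-\Pi_t\partial x$.

For $x\in G^p$ and $y_0=1$ define
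$$b(x;y)=\sum_{t\ge0}c(\Pi_tx;y). \tag{5}$$
Extend $b$ to an invariant function by $b(x;y)=b(y_0^{-1}x;y_0^{-1}y)$.

If $f_tx=f_{t+1}x$, then every tuple in $\Pi_tx$ is degenerate. Hence (5) has at most $p\sum_iJ(x_i)\le p^2\gamma(|x|)$ nonzero terms $\pm c(z;y)$.

For $x\in G^{p+1}$ and $y_0=1$, identity (4) and the cocycle condition give
$$b(\partial x;y)=\sum_{t\ge0}\big(c(f_{t+1}x;y)-c(f_tx;y)\big)=c(x;y),$$
because $f_tx=x$ for large $t$ and $f_0x$ is degenerate. By invariance this holds for all $y$.

**Step 3: $b$ has values in $T^q$.** Fix $D\ge0$ and take $\beta$ from (3) for $R=K(D+1)$. Let $\operatorname{diam}x\le D$ and $y_0=1$. By (1) and (2), each tuple $z$ occurring in (5) has $\operatorname{diam}z\le R$ and $|z|\le K(|x|+1)$. Therefore
$$|b(x;y)|\le p^2\,\gamma(|x|)\;\beta\big(K(|x|+1)+|y|\big).$$
For general $y$, translation by $y_0^{-1}$ preserves $\operatorname{diam}x$ and increases each of $|x|$ and $|y|$ by at most $|y|$. So
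$$|b(x;y)|\le p^2\,\gamma(|x|+|y|)\;\beta\big(K(|x|+|y|+1)+2|y|\big).$$
For fixed $x$ this is tempered in $y$. Thus $c$ is a coboundary with values in $T^q$. ∎

### Proof of Theorem 1

This is the standard argument with acyclic resolutions. Let $A^\bullet$ be $T^\bullet$ or $F^\bullet$. The sequence
$$0\to\mathbb R\to A^0\to A^1\to\cdots$$
is exact. In degree $0$ the kernel of $\delta$ consists of the constants. In positive degree, $\delta\phi=0$ implies $\phi=\delta\psi$ with $\psi(y)=\phi(1,y)$, and $\psi$ is tempered if $\phi$ is.

Each $A^q$ is acyclic. For $T^q$ this is Proposition 2. For $F^q$, a cocycle $c$ of positive degree has the primitive $b(x;y)=c((y_0,x);y)$.

Put $Z^q=\ker(\delta\colon A^q\to A^{q+1})$, so that $Z^0=\mathbb R$. For $n\ge1$, the connecting maps of the sequences $0\to Z^q\to A^q\to Z^{q+1}\to0$ give isomorphisms
$$H^n\big((A^\bullet)^G\big)=\frac{(Z^n)^G}{\delta\big((A^{n-1})^G\big)}\cong H^1(G;Z^{n-1})\cong\dots\cong H^n(G;Z^0)=H^n(G;\mathbb R).$$
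These are natural for the inclusion $T^\bullet\subset F^\bullet$, which is the identity on $Z^0$. They therefore identify the comparison map with the identity of $H^n(G;\mathbb R)$. For $n=0$ the comparison map is the identity of $\mathbb R$. ∎

**Remark.** The proof uses only the stated closure properties of $\mathcal B$, and it never divides or takes limits. It also works with $\mathbb R$ replaced by any normed abelian group on which $G$ acts by isometric automorphisms, for example $\mathbb Z$. One replaces "invariant" by "equivariant" and extends (5) by $b(x;y)=y_0\,b(y_0^{-1}x;y_0^{-1}y)$.

## 3. Supplement: Meyer's intermediate theorems

We recall Meyer's completed complexes. Let $X$ be a metric space with finite balls and a base point, and let $|\cdot|$ denote distance to the base point. Combings of $X$ are defined as in Section 1.

We set degenerate tuples equal to zero. An *$n$-chain* is a possibly infinite real combination $u=\sum u_x\,x$ of nondegenerate tuples $x\in X^{n+1}$ whose diameters are bounded. For a nondecreasing weight $w\ge1$ put
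$$\|u\|_w=\sum_x|u_x|\,w(|x|).$$
The complex $\mathcal EC_\bullet(X)$ consists of the chains with $\|u\|_w<\infty$ for the weights in the following table.

| $\mathcal E$ | Weights $w(r)$ | Corresponding cochains on a group |
|---|---|---|
| $\mathcal S^\infty$ | $(1+r)^k$ for all $k$ | polynomial |
| $\mathcal S^\omega$ | $a^r$ for some $a>1$ | subexponential |
| $\mathcal O$ | $a^r$ for all $a>1$ | exponential |
| $\mathcal S^k$, $0\le k<\infty$ | $(1+r)^k$ | order $k$ in each inhomogeneous variable |

A set of chains is *bounded* if it has a common diameter bound and is bounded in each of the listed norms. For $\mathcal S^\omega$, boundedness in one of them suffices. A linear map is *bounded* if it preserves bounded sets. In the first three rows, each norm $\|\cdot\|_\beta$ with $\beta$ in the corresponding class $\mathcal B$ is bounded on bounded sets.

The reduced complex $\mathcal E\tilde C_\bullet(X)$ is obtained by keeping, in degree $0$, only the chains with coefficient sum zero.

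> **Theorem 3** ([Me, Theorems 5 and 7]).
>
> (a) If $X$ has a combing of polynomial, subexponential or exponential growth, then the corresponding reduced complex has a bounded contracting homotopy. If $J(x)=O((1+|x|)^m)$, then the inclusion $\mathcal S^{k+m}\tilde C_\bullet(X)\to\mathcal S^k\tilde C_\bullet(X)$ has a bounded null-homotopy.
>
> (b) For any $\mathcal E$ in the table, if $\mathcal E\tilde C_\bullet(G)$ has a bounded contracting homotopy, then the comparison map for the corresponding cochains is an isomorphism.

**Proof of (a).** This part is Meyer's argument. Put $H=\sum_t\Pi_t$. By the count in Steps 2 and 3, $H$ turns a diameter bound $D$ into $K(D+1)$, and on $n$-chains
$$\|Hu\|_w\le(n+1)^2\|u\|_{w'},\qquad w'(r)=\gamma(r)\,w(Kr+K).$$
If $\gamma=O((1+r)^m)$ and $w=(1+r)^k$, then $w'=O((1+r)^{k+m})$. If $\gamma=O(\lambda^r)$ and $w=a^r$, then $w'=O((\lambda a^K)^r)$. In the subexponential case we can choose $\lambda,a>1$ with $\lambda a^K$ arbitrarily close to $1$. So $H$ is bounded in each case.

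Summing (4) gives $\partial H+H\partial=\mathrm{id}-f_0$ on tuples, and hence on chains by absolute convergence. The constant map $f_0$ induces zero on the reduced complex. ∎

**Proof of (b).** Let $h$ be the contracting homotopy. Put $H=h$ in positive degrees, and $Hu=h\big(u-(\sum_g u_g)\cdot(1)\big)$ in degree $0$. Then $H$ is bounded, and $\partial Hx+H\partial x=x$ in positive degrees.

*The first three rows.* The proof of Theorem 1 used the combing only through the acyclicity of $T^q$. We prove this acyclicity with $H$ in place of $\sum_t\Pi_t$.

Let $x$ range over the tuples of a fixed degree with $\operatorname{diam}x\le D$. Boundedness of $H$ has two consequences.

1. *The chains $Hx$ have a common diameter bound $R$.* This holds because the set $\{e^{-|x|^2}x\}$ is bounded.

2. *For each $\beta\in\mathcal B$, the function $N(x)=\|Hx\|_\beta$ is tempered.* In the subexponential case the set $\{a^{-|x|}x\}$ is bounded for every $a>1$, so $N(x)=O(a^{|x|})$. In the polynomial and exponential cases put $v(r)=1+r$ and $v(r)=e^r$, respectively. If $N$ were not tempered, there would be tuples $x^{(i)}$, $i\geq1$, with $N(x^{(i)})>i\,v(|x^{(i)}|)^i$. The chains $v(|x^{(i)}|)^{-i}x^{(i)}$ would then form a bounded set with unbounded image.

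Let $c$ be a normalized $p$-cocycle with values in $T^q$, where $p\geq1$. Put $b(x;y)=c(Hx;y)$ for $y_0=1$, and extend $b$ by invariance.

Given $D$, take $R$ from the first consequence and $\beta$ from (3), which did not use the combing. Put $\beta'(r)=\beta(2r)$, so that $\beta(r+s)\le\beta'(r)\beta'(s)$. For $\operatorname{diam}x\le D$ and $y_0=1$, the sum defining $b$ converges absolutely and
$$|b(x;y)|\le\|Hx\|_{\beta'}\;\beta'(|y|).$$
By the second consequence and the translation argument of Step 3, $b$ has values in $T^q$.

For $x\in G^{p+1}$, the bound (3) also applies to the faces of the tuples in $Hx$. So absolute convergence gives
$$c(\partial Hx;y)=\sum_z(Hx)_z\,c(\partial z;y)=0.$$
Hence $b(\partial x;y)=c(H\partial x;y)=c(x;y)$ for $y_0=1$, and $b$ is a primitive of $c$ by invariance.

*The last row.* Here the hypothesis forces $G$ to be finite. By boundedness there are $R$ and $C$, independent of $g\in G$, such that the chain $u=H(g)$ consists of edges of length at most $R$ and satisfies
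$$\partial u=(g)-(1),\qquad \|u\|_{(1+r)^k}\le C(1+|g|)^k.$$
The bounded function $\psi(s)=\min(|s|,|g|)^{k+1}$ on $G$ satisfies $|\psi(\partial z)|\le(k+1)R(1+|z|)^k$ on each such edge $z$. Thus
$$|g|^{k+1}=\psi(\partial u)\le(k+1)RC\,(1+|g|)^k.$$
This bounds $|g|$, so $G$ is finite. Then every cochain satisfies the growth condition, and the comparison map is the identity. ∎

## References

- [BS] U. Bader and R. Sauer, *Higher Kazhdan property and unitary cohomology of arithmetic groups*, arXiv:2308.06517.
- [Br] K. S. Brown, *Cohomology of Groups*, Graduate Texts in Mathematics 87, Springer, 1982.
- [CM] A. Connes and H. Moscovici, *Cyclic cohomology, the Novikov conjecture and hyperbolic groups*, Topology 29 (1990), 345–388.
- [FS] R. Frigerio and A. Sisto, *Central extensions and bounded cohomology*, arXiv:2003.01146.
- [Fu] M. Fuchssteiner, *A spectral sequence connecting continuous with locally continuous group cohomology*, arXiv:1110.0994.
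- [JOR] R. Ji, C. Ogle and B. Ramsey, *$\mathcal B$-bounded cohomology and applications*, arXiv:1004.4677.
- [JR] R. Ji and B. Ramsey, *The isocohomological property, higher Dehn functions, and relatively hyperbolic groups*, arXiv:0808.3762.
- [LP] A. López Neumann and J. Paucar, *Quantitative polynomial cohomology and applications to $L^p$-measure equivalence*, arXiv:2512.18463.
- [Me] R. Meyer, *Combable groups have group cohomology of polynomial growth*, Q. J. Math. 57 (2006), 241–261; arXiv:math/0410597. Theorem numbers refer to the arXiv version.
- [Og] C. Ogle, *Polynomially bounded cohomology and discrete groups*, J. Pure Appl. Algebra 195 (2005), 173–209; arXiv:1110.0122.
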